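# Three-state potentials, the Higgs mass window and scalar dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dark matter scalar and higher-order couplings are known to lower the vacuum stability bound on the Higgs mass, but only selected bare potentials have been tried. We solve the minimization over *all* bare Higgs potentials in the local potential approximation of the Higgs–top–dark-matter model, at given running top and dark matter masses. For any cutoff and any coupling strength, an explicit one-parameter family of three-state potentials produces every Higgs mass compatible with a stable vacuum. Its endpoints give the sharp lower and upper bounds. No polynomial potential attains a nonzero lower bound. We also prove that an absolute stability bound exists at weak coupling, in contrast to mean-field theory. If the top quark dominates the running, no bare potential raises the cutoff by more than a factor $y^{-3-o(1)}$, where $y$ is the Yukawa coupling. A leading-order calculation reaches the power $y^{-3}$ and gives its dependence on the portal coupling.

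## I. Higgs mass bounds and the bare potential – is there a best choice?

The Higgs mass measured at the LHC is slightly too small for the Standard Model vacuum to be stable up to the Planck scale [1]. The reason is that top quark fluctuations raise the quartic coupling towards the infrared. If the bare potential at the cutoff $\Lambda$ is quartic, this coupling cannot start below zero, and a minimal Higgs mass results.

Two effects weaken this conclusion. A singlet dark matter scalar counteracts the top quark [2]. Higher powers of the Higgs field allow a negative bare quartic coupling [3]. Eichhorn and Scherer combined both in a toy model [4]. With one sextic bare potential at the Planck scale, they obtained a Higgs mass about 7 GeV below the conventional bound. They left open the flow without a polynomial expansion and the study of the whole space of bare potentials.

### A. The bare potential as an unknown function

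Without knowledge of the ultraviolet completion, the bare potential is an arbitrary function. The meaningful lower bound is then the infimum of the Higgs mass over all such functions. We answer two questions about this infimum: which potential attains it (Theorem 1), and whether it restricts the cutoff at all (Theorem 2).

Both theorems concern the flow equation of [4], with no expansion in the Higgs field. They treat the running Yukawa coupling and dark matter mass function as given. Theorem 1 needs no small parameter. Theorem 2 is asymptotic in the Yukawa and portal couplings, but puts no restriction on the size of the bare Higgs couplings.

Work after [4] proceeded by examples. In a gauged model, a sextic coupling of order one raises the cutoff by one to two orders of magnitude [5], and generalized Yukawa couplings have a similar effect [6]. Numerical flows of the full potential showed that a polynomial expansion can hide a deeper minimum [7].

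The closest study is Sondenheimer's [8]. He found nonpolynomial potentials that remove the bound for any cutoff in mean-field theory, and he examined scalar fluctuations for particular examples. He posed the existence of an absolute bound as an open minimization problem. Bridle and Morris showed that nonpolynomial perturbations of the Gaussian fixed point give no new interactions [9]. For the upper bound, simulations with quartic potentials find the largest mass at infinite bare coupling [10].

Our tools have the following origins.

- The Legendre transformation of the flow is due to Morris [11].
- Counting zeros goes back to Sturm [12]. It has been applied to the extrema of running periodic potentials in [13].
- The extremal role of step functions is modeled on front propagation and the classical moment problem [14].
- Fixed points and the gradient structure of the scalar flow were studied in [15].
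- The mode estimates adapt methods for blow-up in heat equations [16].

## II. Higgs-dark-matter flow for general potentials

The model contains a real Higgs field $h$, a Dirac fermion with Yukawa coupling $y$, and a $\mathbb Z_2$-odd scalar $S$. At $S=0$, the flow equation of [4] reads

$$
k\partial_kV_k(h)=\frac{ck^6}{k^2+V_k''(h)}-B_k(h),\qquad c=\frac1{32\pi^2},\tag{1}
$$

$$
B_k(h)=ck^6\left[\frac{4}{k^2+y^2(k)h^2}-\frac1{k^2+M_k^2(h)}\right].\tag{2}
$$

Here $M_k^2(h)$ is the second $S$-derivative of the two-field potential at $S=0$. For a field-independent portal coupling $\lambda_{11}\ge0$,

$$
M_k^2(h)=m_S^2(k)+\tfrac12\lambda_{11}(k)h^2,\qquad k^2+m_S^2>0 .\tag{3}
$$

The functions $y$ and $M_k^2$ are inputs, so the relic density condition of [4] can be imposed on them.

For Theorem 1 we only assume that $B_k(h)$ is smooth, even in $h$, analytic in $h$ locally uniformly in $k$, and bounded together with its derivatives. This allows further fermions, further dark scalars and gauge boson loops. It also applies to a solution of the full two-field flow whose own $B_k$ has these properties.

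A bare potential is *admissible* if it is even, lower semicontinuous and bounded below, and if $V_\Lambda+\Lambda^2h^2/2$ is convex. Convexity keeps the regularized propagator in (1) from being negative. The value $+\infty$ is allowed for $h\neq0$.

We set $t=\ln(\Lambda/k)$ and

$$
W_k(J)=\sup_h\big[Jh-V_k(h)-\tfrac12k^2h^2\big],\qquad \varphi=W_k'(J).
$$

Equation (1) then becomes

$$
\partial_tW=ck^6W''+k^2W'^2-B_k(W').\tag{4}
$$

This form defines the flow for every admissible potential, see App. A.

As in [4], we read off observables at a scale $k_{\rm IR}>0$. Writing $V=V_{k_{\rm IR}}$, we require

$$
V'(v)=0,\qquad m_H^2=V''(v).
$$

The vacuum is *stable* if $V(h)\ge V(v)$ for all $h\ge v$. Our bounds therefore also hold under stricter requirements, such as a unique minimum at all scales. Sharpness refers to the definition just given.

### A. The effect of the bare potential – the exact window

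Consider the bare potentials

$$
V_\Lambda(h)=\begin{cases}J_0|h|-\tfrac12\Lambda^2h^2,&|h|\le a,\\ +\infty,&|h|>a,\end{cases}\qquad a>0,\quad J_0\ge0 .\tag{5}
$$

They have $W_\Lambda=a(|J|-J_0)_+$, where $x_+=\max(x,0)$. The bare field $\varphi$ thus takes only the values $0$ and $\pm a$, as in the Blume–Capel model [17]. We call (5) a *three-state potential*. The case $J_0=0$ is the Ising limit.

**Theorem 1.** *Fix $\Lambda>k_{\rm IR}>0$, $v>0$ and $B$. There is $a_0>0$ such that, for each $a\ge a_0$, exactly one $J_0=J_0(a)$ gives an infrared potential $V^a$ that is stationary at $v$. One has $J_0(a_0)=0$. Put $m^2(a)=(V^a)''(v)$.*

*(i) The function $m^2(a)$ is continuous and strictly decreasing.*

*(ii) Let any admissible bare potential give an infrared potential with $V'(v)=0$. Then $V''(v)=m^2(a)$ for exactly one $a$. Either $V^a$ and $V$ agree up to a constant, or*

$$
(V^a)'(h)>V'(h)\qquad\text{for all }0<h<a,\ h\ne v .
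$$

*(iii) Suppose some admissible potential has a stable vacuum at $v$. Then $V^a$ is stable exactly for $a_0\le a\le a_*$, with $a_*<\infty$. The Higgs masses of all stable admissible potentials fill exactly the interval*

$$
m(a_*)\le m_H\le m(a_0).\tag{6}
$$

*Either $m(a_*)=0$, or $V^{a_*}$ has a second minimum at some $h>v$, degenerate with the vacuum.*

*(iv) If $m(a_*)>0$, every stable bare potential that is finite for all $h$ gives $m_H>m(a_*)$.*

The proof is in App. B. Its starting point is that an increasing function minus a step function can only have the sign pattern $(+,-,+)$. The flow cannot create new sign changes.

By (ii), any bare potential can be traded for a three-state potential with the same $v$ and $m_H$ and at least as much vacuum stability. The search over a function space thus reduces to increasing one parameter until stability is lost. By (iv), the result is strictly better than that of any stable polynomial potential, and of any stable potential of the logarithmic or exponential types in [8].

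### B. The effect of the bare potential – an absolute limit

The mean-field examples of [8] suggest that the lower end of (6) might be zero for every cutoff. We now show that Higgs fluctuations restore a stability bound.

We use (3) and define

$$
\Delta(k)=4y^4-\tfrac14\lambda_{11}^2 .
$$

Fix a constant $C_0$ and let $\epsilon$ be small. On a range of scales $k_1\le k\le\Lambda$ we assume weak, slowly running couplings:

$$
y^2,\ \lambda_{11},\ \frac{|m_S^2|}{k^2}\le\epsilon,\qquad |\partial_ty^2|,\ |\partial_t\lambda_{11}|\le C_0\epsilon^2,\qquad \Big|\partial_t\frac{m_S^2}{k^2}\Big|\le C_0\epsilon .\tag{7}
$$

At the single scale $k_1$ we assume

$$
V_{k_1}''(0)\le k_1^2,\qquad V_{k_1}(h)\ge V_{k_1}(0)-C_0k_1^4\quad\text{for all }h.\tag{8}
$$

One should think of $k_1$ as lying somewhat above the electroweak and dark matter scales. Then (8) says that the Higgs field is light and that there is no deep second minimum.

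**Theorem 2.** *Assume (7) and (8), and fix $\delta>0$. The following holds as $\epsilon\to0$, uniformly in $\Lambda$, $k_1$ and the admissible bare potential. For*

$$
k_1\epsilon^{-1-\delta}\le k\le\Lambda\epsilon^{1+\delta}
$$

*there is a running coupling $\lambda(k)=o(1)$, with $V_k''''(0)/3=\lambda+O(\lambda^2+\epsilon^2)$, such that*

$$
k\partial_k\lambda=\frac{9\lambda^2+\lambda_{11}^2-16y^4}{16\pi^2}+o(\lambda^2+\epsilon^2),\tag{9}
$$

$$
\lambda\ge-\big(4c\Delta_++o(\epsilon^2)\big)\ln(1/\epsilon).\tag{10}
$$

*Suppose also that $\Delta\ge\epsilon^2/C_0$ throughout. Let $\lambda_{\rm conv}$ solve (9) without the error term and vanish at $\Lambda'=\Lambda\epsilon^{3/2+2\delta}$. Then*

$$
\lambda(k)\ge(1-o(1))\,\lambda_{\rm conv}(k)>0\qquad\text{for }k_1\epsilon^{-1-\delta}\le k<\Lambda'.\tag{11}
$$

The proof is in App. C. The trajectory $\lambda_{\rm conv}$ is the one that defines the conventional lower bound at the cutoff $\Lambda'$, and the usual perturbative matching converts (11) into a bound on $m_H$. With $\epsilon\sim y^2$, all the freedom in the bare potential is worth at most a factor $y^{-3-o(1)}$ in the cutoff.

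The mean-field constructions rely on structure in the bare potential at fields $h\ll\Lambda$. The diffusion term in (4) erases such structure.

### C. The effect of dark matter – size of the gain

This subsection contains a leading-order calculation and an estimate. Neither is used in the proofs.

Take $\Delta>0$ and neglect the running of $y$ and $\lambda_{11}$ near the cutoff. Apart from constant and mass terms, a loop with field-dependent mass $M$ contributes

$$
\int_0^\Lambda\frac{dk}{k}\frac{ck^6}{k^2+M^2}\ \longrightarrow\ \frac c2M^4\ln\Big(1+\frac{\Lambda^2}{M^2}\Big).
$$

For fields far above the infrared scales and far below $\Lambda$, this gives

$$
\frac{V(h)}{h^4}\simeq\frac{\lambda_\Lambda}{8}+c\Delta\ln\frac{\Lambda}{\bar yh}+\frac{\sigma h^2}{c^2\Lambda^2},\qquad
\Delta\ln\bar y^2=4y^4\ln y^2-\frac{\lambda_{11}^2}{4}\ln\frac{\lambda_{11}}2 .
$$

Here $\lambda_\Lambda$ and $\sigma$ are the quartic and sextic coefficients left by the Higgs fluctuations near the cutoff. Further Higgs loops and higher powers of $h$ are of higher order in the couplings.

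The right-hand side is smallest at $h^2=c^3\Delta\Lambda^2/(2\sigma)$. Stability therefore requires

$$
\lambda_\Lambda\ge-8c\Delta\ln K,\qquad K^2=\frac{2e\,\sigma}{c^3\Delta\,\bar y^2}.\tag{12}
$$

This is the conventional bound with the cutoff $\Lambda/K$. At fixed $\sigma$ and $\lambda_{11}/y^2$ we have $K\propto y^{-3}$, the largest power allowed by Theorem 2. Besides its usual effect in (9), dark matter changes $K$ through $\Delta\bar y^2$.

As a check, a weak bare coupling $\lambda_{30}h^6/(48\Lambda^2)$ has $\sigma=c^2\lambda_{30}/48$. For $\lambda_{30}=3$, $y=173/246$ and $\lambda_{11}=0$, Eq. (12) gives $K\simeq15$ and $\lambda_\Lambda\ge-0.067$. The mean-field threshold found in [7] is $-0.0671$.

By Theorem 1, the largest $\sigma$ comes from a three-state potential. At leading order its two parameters are fixed by tuning the mass and quartic coupling of the pure scalar flow to zero. The optimal $\sigma$ is therefore a pure number.

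For its order of magnitude we linearize the flow about the Gaussian fixed point. In the dimensionless variables of App. C, the function $F=j^2/2-w$ initially has

$$
F''=1-\hat a\,[\delta(j-j_0)+\delta(j+j_0)],
$$

where $\hat a$ and $j_0$ are the rescaled parameters of (5). Its Hermite coefficients are $F_n=\langle F''{\rm He}_{n-2}\rangle/n!$. The conditions $F_2=F_4=0$ give $j_0=1$, and hence $\sigma\approx F_6=1/360$.

For the couplings above this means $K\sim10^3$ instead of $15$. Nonlinear corrections to $\sigma$ are not parametrically small, so this is only an estimate. The conventional cutoff of the toy model without dark matter is about $10^7$ GeV for $m_H=125$ GeV [7]. Reaching the Planck scale would take $K\sim10^{12}$.

## III. Conclusions

We have replaced the study of individual bare potentials by a solution of the optimization problem. At given top and dark matter loops, three-state potentials sweep out the whole Higgs mass window. The Ising limit gives the upper end, and the last stable member of the family gives the lower end.

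At weak Yukawa and portal couplings the stability bound survives arbitrary bare potentials, with a gain in the cutoff of at most $y^{-3-o(1)}$. No naturalness assumption is needed for this. Within the local potential approximation, it answers the question raised in [8]. A parametrically larger gain has to come from a change in the running, such as the one the dark matter scalar provides.

Three things remain open. The optimal value of $\sigma$ has only been estimated. We have not optimized over the dark sector jointly with the Higgs potential. We also make no claim about the full Standard Model or about momentum-dependent vertices.

## Appendix A: Properties of the flow

The function $\varphi=W'$ obeys the viscous conservation law

$$
\partial_t\varphi=ck^6\varphi''+\big(k^2\varphi^2-B_k(\varphi)\big)'.
$$

We use the following standard facts about such equations [18].

- Bounded initial data have a unique bounded solution. It is smooth for $t>0$ and obeys the strong comparison principle.
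- Bounded almost-everywhere convergence of the data implies locally uniform convergence of the solutions and their $J$-derivatives for $t>0$.
- Locally bounded solutions satisfy interior derivative estimates and are analytic in $J$.

In particular, odd nondecreasing nonzero data give odd solutions with $\varphi'>0$.

Comparison also holds for convex sub- and supersolutions of (4) with at most quadratic growth. Their difference obeys a linear inequality with drift $O(1+|J|)$, and $e^{Ct}(1+J^4)$ is a barrier at infinity. Solutions are therefore unique in this class.

**Lemma 1.** *Let $q<k$, $\nu=ck^4$ and $\beta=\int_q^k\sup_h|B_p(h)|\,dp/p$. Let $\xi$ be a centered Gaussian variable of variance $\nu(k^2-q^2)$. Then*

$$
V_q(h)\le V_k(h)+\beta,\tag{13}
$$

$$
W_q(J)\le\nu\ln\mathbb E\,e^{W_k(J+\xi)/\nu}+\beta,\tag{14}
$$

$$
W_q(J)\le\sup_h\big[Jh-V_k(h)-\tfrac14q^2h^2\big]+\nu\ln\frac{\sqrt2k}{q}+\beta .\tag{15}
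$$

*Proof.* For fixed $h$, the function $Jh-V_k(h)-q^2h^2/2-\beta$ is a subsolution of (4) in the scale $q$. It starts below $W_k$, which gives (13).

The first term on the right of (14) is convex and solves $\partial_tU=q^2(\nu U''+U'^2)$. Since $cq^4\le\nu$, the right side of (14) is a supersolution.

For (15), split the factor $\exp[-\xi^2/(\nu(2k^2-q^2))]$ off the Gaussian density and use

$$
\sup_\xi\Big[W_k(J+\xi)-\frac{\xi^2}{2k^2-q^2}\Big]=\sup_h\big[Jh-V_k(h)-\tfrac14q^2h^2\big].
$$

The remaining Gaussian integral is at most $\sqrt2k/q$. ∎

If $\varphi_\Lambda$ is unbounded, replace it by $\min(\varphi_\Lambda,n)$ on $J>0$. The solutions increase with $n$ and are locally bounded by (15). They converge, with derivatives, to a solution of at most quadratic growth. By (13) and (14), this solution has the required initial value.

**Lemma 2 (Sturm).** *Let $d=\varphi-\tilde\varphi$ be the difference of two odd solutions, with $\tilde\varphi$ bounded. Suppose that at $t=0$ it has the weak signs $s_1,\dots,s_r$ on consecutive intervals covering $(0,\infty)$.*

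*(a) Any alternating sequence of strict signs that $d$ takes on $(0,\infty)$ at a later time is a subsequence of $s_1,\dots,s_r$.*

*(b) At a later time, either $d\equiv0$ or $d$ has at most $r-1$ zeros in $(0,\infty)$, counted with multiplicity. If it has $r-1$, its sign before the first zero is $s_1$.*

*Proof.* First take smooth bounded data with bounded derivatives. Then $d$ solves a linear parabolic equation with bounded coefficients and vanishes at $J=0$.

Consider a connected component of $\{d>0\}$ or $\{d<0\}$ in $[0,T]\times(0,\infty)$. It must reach $t=0$, since otherwise the maximum principle makes $d$ vanish on it. So each chosen point at time $T$ is joined to $t=0$ by a path on which $d$ keeps its sign. Paths of opposite sign cannot cross, which proves (a) for such data.

For general data, truncate $\varphi$, smooth $\tilde\varphi$, and approximate $d$ by smooth functions with the same sign pattern. Strict signs of the limit at finitely many points are shared by the approximations, so (a) follows.

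If $d(T,\cdot)\not\equiv0$, its zeros have finite order by analyticity. At a zero $J_1$ of order $n$, Taylor expansion shows that $\tau^{-n/2}d(T-\tau,J_1+\sqrt\tau\,\zeta)$ converges as $\tau\downarrow0$ to a rescaled Hermite polynomial of degree $n$. This polynomial has $n$ simple real zeros. The zero thus comes from $n$ sign changes at slightly earlier times, and (b) follows from (a). ∎

## Appendix B: Proof of Theorem 1

Write $k=k_{\rm IR}$ and $J_v=k^2v$. At $h=\varphi(J)$ we have $V'(h)=J-k^2h$. Hence

$$
V'(v)=0\iff\varphi(J_v)=v,\qquad m_H^2=\frac1{\varphi'(J_v)}-k^2 .
$$

Define

$$
P(J)=\int_{J_v}^J\Big(\frac{J'}{k^2}-\varphi(J')\Big)dJ'=\min_h\Big[V(h)+\frac{(J-k^2h)^2}{2k^2}\Big]-V(v).
$$

The vacuum is stable if and only if $P\ge0$ on $[J_v,\infty)$. For one direction, note that the minimum is attained at $h=\varphi(J)\ge v$. For the other, use $P(k^2h)\le V(h)-V(v)$.

**1. The family.** Apply (13) at $h=0,\pm a$ to the potential (5). Apply (14) with

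$$
e^{W_\Lambda/\nu}\le1+e^{a(J-J_0)/\nu}+e^{-a(J+J_0)/\nu}.
$$

Together these give

$$
\big|W_k(J)-a(|J|-J_s)_+\big|\le C,\qquad J_s=J_0-\tfrac a2(\Lambda^2-k^2),\tag{16}
$$

with $C$ independent of $a$ and $J_0$.

The value $\varphi(J_v)$ is continuous in $(a,J_0)$. By comparison it is strictly increasing in $a$ and strictly decreasing in $J_0$. It tends to zero as $J_0\to\infty$. For $J_0=0$ it lies between $a-2C/J_v$ and $a$, by (16) and convexity.

This defines $a_0$ and a continuous, strictly increasing function $J_0(a)$. We write $\Phi_a$ and $P_a$ for the corresponding $\varphi$ and $P$.

**2. Large $a$.** If $J_s>J_v$, then (16) gives

$$
v(J_s-J_v)\le W_k(J_s)-W_k(J_v)\le2C.
$$

Thus $J_s\le\bar J:=J_v+2C/v$ along the whole family. Convexity and (16) now give

$$
\Phi_a(J)\ge a-\frac{2C}{J-\bar J}\qquad(J>\bar J).\tag{17}
$$

In particular, $\Phi_a(J)\to a$ as $J\to\infty$.

**3. Ordering.** For $a<a'$, the difference $\Phi_a-\Phi_{a'}$ has the initial pattern $(+,-)$ and is not identically zero. By Lemma 2, $J_v$ is its only positive zero, and the slope there is negative. This proves (i). It also shows that $P_a>P_{a'}$ on $(J_v,\infty)$.

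**4. Matching.** Let $\varphi$ come from any admissible potential and satisfy $\varphi(J_v)=v$. Put $d_a=\varphi-\Phi_a$.

Initially $d_a\ge0$ on $(0,J_0)$. Beyond $J_0$ it equals the nondecreasing function $\varphi_\Lambda-a$. Its pattern is therefore $(+,-,+)$, and it is $(-,+)$ for $a=a_0$. The latter implies $d_{a_0}'(J_v)\ge0$.

Suppose $d_a'(J_v)>0$. Then $d_a$ takes the signs $(-,+)$ around $J_v$. Since $(-,+,-)$ is excluded, $\varphi\ge\Phi_a$ for all $J>J_v$. By (17), this is impossible for large $a$.

By continuity, $d_a'(J_v)=0$ for some $a$, which is unique by (i). For this $a$, the zero at $J_v$ is at least double. Lemma 2(b) gives either $d_a\equiv0$, or $d_a>0$ for all positive $J\neq J_v$. Passing to inverse functions proves (ii). In both cases $P_a\ge P$ on $[J_v,\infty)$.

**5. The window.** By step 4, every stable potential has the same mass as a stable $V^a$. By step 3, the stable values of $a$ form an interval starting at $a_0$. It is closed by continuity. It is bounded because (17) gives $P_a(\bar J+2)\to-\infty$ as $a\to\infty$. This proves (6).

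Now suppose $m^2(a)>0$ and $P_a>0$ on $(J_v,\infty)$. Then every nearby $a'$ is stable:

- Near $J_v$ we have $P_{a'}''>0$, while $P_{a'}$ and $P_{a'}'$ vanish at $J_v$.
- For $J\ge k^2(a+1)$, the function $P_{a'}$ increases.
- On the compact interval in between, it stays positive by continuity.

So at $a_*$ either the mass vanishes or $P_{a_*}$ has a second zero. Such a zero is a degenerate minimum of $V^{a_*}$. This completes (iii).

Finally, if $V_\Lambda$ is finite everywhere, so is $V$ by (13). Then $\varphi$ is unbounded and $d_a\not\equiv0$. Hence $P_a>P\ge0$ on $(J_v,\infty)$. The preceding argument gives $a<a_*$, and (iv) follows from (i). ∎

## Appendix C: Proof of Theorem 2

We set

$$
h=\sqrt c\,kx,\qquad J=\sqrt c\,k^3j,\qquad (V,W,B)=ck^4(u,w,b),
$$

and write $L=\ln(\Lambda/k_1)$ and $\ell=\ln(1/\epsilon)$. We drop the field-independent part of $b$ and normalize $u(L,0)=0$. Then

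$$
w_t=w''+w'^2-3jw'+4w-b(t,w').\tag{18}
$$

By (7), $b$ is bounded and $|b'|\le C\epsilon|x|$. Moreover $b=b_2(t)x^2+r(t,x)$, with

$$
b_2=O(\epsilon),\qquad \partial_tb_2=O(\epsilon^2),\qquad |r|\le C\epsilon^2x^4,\qquad |r-c^2\Delta x^4|\le C\epsilon^3(x^4+x^6).
$$

Constants depend only on $C_0$ and $\delta$. Averages $\langle\cdot\rangle$ and norms $\|\cdot\|_p$ refer to the standard Gaussian measure in $j$. The operator $\mathcal L=\partial_j^2-j\partial_j$ has the monic Hermite polynomials ${\rm He}_n$ as eigenfunctions, with eigenvalues $-n$.

### 1. Bounds independent of the bare potential

Equations (8) and (13) give $u\ge-C$, and hence $w\le j^2/2+C$. For $0\le s\le4$, Eq. (15) reads

$$
e^{-4s}w(t+s,e^{3s}j)\le\sup_x\big[xj-u(t,x)-\tfrac14e^{-2s}x^2\big]+C.\tag{19}
$$

By convexity, $u(t,x)\ge\max\{u(t,0)-x^2/2,\,-C\}$. Inserting this into (19) at $j=0$ gives

$$
u(t+s,0)\ge\tfrac12e^{2s}u(t,0)-C .
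$$

If $u(t,0)$ were sufficiently large, iteration in unit steps would contradict $u(L,0)=0$. Thus $w(t,0)=-u(t,0)$ is bounded. Convexity now gives

$$
|w|\le C(1+j^2),\qquad |w'|\le C(1+|j|).\tag{20}
$$

For $t\ge1$, interior estimates bound all $j$-derivatives locally.

### 2. Fixed points

We show that for $b=0$ the only even convex stationary solutions with $w\le j^2/2+C$ are $w=0$ and $w=j^2/2-1/4$.

The function $w''\ge0$ solves a homogeneous linear second-order equation. Either it vanishes identically, which gives $w=0$, or it is strictly positive.

In the second case put $\rho=x^2/2$, $D=1+u''$ and $p=u_{\rho\rho\rho}$. The fixed-point equation is $1/D=4u-2\rho u_\rho$. Differentiating it gives

$$
(1/D)_\rho=3u_\rho+1-D,\qquad (1/D)_{\rho\rho}=-2\rho p.\tag{21}
$$

Since $D_{\rho\rho}=5p+2\rho p_\rho$, the second relation is equivalent to

$$
\Big(\rho^{5/2}e^{-\int_0^\rho D^2}\,p\Big)_\rho=\rho^{3/2}e^{-\int_0^\rho D^2}\,\frac{D_\rho^2}{D}.\tag{22}
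$$

So $p\ge0$, and $1/D$ is positive and concave in $\rho$.

Suppose the range of $\rho$ ended at a finite $\rho_m$. Concavity would give $D\le C/(\rho_m-\rho)$. Then $j=\int D\,dx$ and $u_\rho=j/x-1$ would grow at most logarithmically. Integrating the first relation in (21) would show that $\int D\,d\rho$ is finite. This is impossible, because $j$ is unbounded.

The range is therefore infinite, and $1/D$ is nondecreasing. It is bounded, since $D\to0$ would make $u$ unbounded below. If $D$ were not constant, (22) would make $p$ grow exponentially, and (21) would drive $1/D$ negative. So $D$ is constant, and the fixed-point equation gives $u=1/4$.

### 3. Uniform approach to the Gaussian fixed point

We claim that $w\to j^2/2-1/4$ as $\epsilon\to0$, locally in $j$ with all derivatives, and uniformly for $t$ in $I=[\sqrt\ell,\,L-\sqrt\ell]$.

Take any sequence of solutions with $\epsilon\to0$ and any times in $I$. By step 1, a subsequence of the time translates converges to a solution of (18) with $b=0$, defined for all real $t$. For this limit, $Z=e^{w-j^2/2+1/4}$ is bounded and solves $Z_t=\mathcal LZ+4Z\ln Z$. Hence

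$$
\mathcal E=\big\langle\tfrac12Z'^2-2Z^2\ln Z+Z^2\big\rangle\qquad\text{satisfies}\qquad \frac{d\mathcal E}{dt}=-\langle Z_t^2\rangle .
$$

The orbit is precompact, so its limit points as $t\to\pm\infty$ are fixed points. At a fixed point $\mathcal E=\langle Z^2\rangle$. This equals $1$ at the Gaussian point and $\sqrt{e/3}<1$ at $w=0$.

If the future limit is Gaussian, then $\mathcal E\equiv1$ and $Z\equiv1$, as claimed. It remains to exclude the future limit $w=0$.

In that case, for any fixed large $R$, the approximating solutions satisfy

$$
w'(t,j)\le j/4\qquad(0\le j\le R)\tag{23}
$$

on some time interval of length $4$. We show that (23) then persists.

Condition (23) implies $u\ge\frac32x^2-C$ for $|x|\le R/4$. Use (19) with $s=4$ and $j=2Re^{-12}$. For $|x|\le R/4$ the bracket is at most $j^2/6+C$. For $|x|>R/4$ it is at most $C$, because $2e^{-4}<1/16$. Thus

$$
w(t+4,2R)\le\tfrac23e^{-8}R^2+C.
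$$

For sufficiently large $R$, convexity gives $w'(t+4,R)\le R/4$.

The function $j/4$ is a supersolution of the equation for $w'$, with residual $3j/8+b'(t,j/4)/4\ge0$. Comparison on $[0,R]$ therefore extends (23) to the next time interval, and by induction to $t=L$. This gives $V_{k_1}''(0)\ge3k_1^2$, contradicting (8).

### 4. The running quartic coupling

We first remove the mass term exactly. Put $\theta=1-b_2$, continued as a constant beyond $L$. Let $1/A$ and $\kappa$ be the bounded solutions of

$$
(1/A)_t=2/A-2\theta,\qquad \kappa_t=A+4\kappa .
$$

Then $\theta A=1+O(\epsilon^2)$ and $\kappa=-1/4+O(\epsilon)$. From now on let

$$
f=\tfrac12Aj^2+\kappa-w,\qquad Z=e^{-\theta f},\qquad Y=Z-1 .
$$

Substitution in (18) gives

$$
Y_t=(\mathcal L+4)Y+4N-ZQ,\tag{24}
$$

$$
N=Z\ln Z-Y,\qquad Q=\theta\,r(t,w')+\theta_tf+2\theta(\theta A-1)jf' .
$$

Elementary inequalities and step 1 yield

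$$
0\le N\le Y^2,\qquad |N-\tfrac12Y^2|\le C|Y|^3,\qquad Z\le Ce^{C\epsilon j^2},\qquad |Q|\le C\epsilon^2(1+j^4).
$$

By step 3 and dominated convergence, $\|Y\|_2=o(1)$ on $I$, and

$$
\tfrac1{24}\langle ZQ\,{\rm He}_4\rangle=c^2\Delta+o(\epsilon^2).\tag{25}
$$

Since $|Z\ln Z|\le C|Y|(1+\epsilon j^2)$ and $\epsilon j^2\le1+\epsilon^2j^4$, we also have

$$
|Y|_t\le(\mathcal L+C)|Y|+C\epsilon^2(1+j^4)e^{C\epsilon j^2}.
$$

Nelson's inequality $\|e^{\mathcal L}g\|_6\le\|g\|_2$ [19] then gives

$$
\|Y(t)\|_6\le C\big(\|Y(t-1)\|_2+\epsilon^2\big).\tag{26}
$$

Fix $\alpha<1$ with $\alpha(1+\delta)>1$, and let $z(t)$ be the distance from $t$ to the ends of $I$. Define

$$
G=-\tfrac1{24}\langle Y{\rm He}_4\rangle,\qquad \eta=\|Y+G\,{\rm He}_4\|_2,\qquad \mu(t)=\sup_{t'\in I}e^{-\alpha|t-t'|}\|Y(t')\|_2 .
$$

By (26), the source $4N-ZQ$ has $L^2$ norm at most $C(\mu^2+\epsilon^2)$, except in the first unit interval of $I$. There we simply use $\|Y\|_2\le1$.

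Integrate the even modes $n\ge6$ of (24) forwards, and the modes $n=0,2$ backwards. Each decays at a rate of at least $2$ in its direction. Since $\mu(t')\le e^{\alpha|t-t'|}\mu(t)$ and $2\alpha<2$, we obtain

$$
\eta\le C(e^{-2z}+\mu^2+\epsilon^2),\qquad |G_t|\le C(\mu^2+\epsilon^2).
$$

Insert both bounds into $\|Y(t')\|_2\le\sqrt{24}\,|G(t')|+\eta(t')$ and take the weighted supremum over $t'$. This gives

$$
\mu\le C(|G|+e^{-\alpha z}+\epsilon^2)+o(1)\,\mu .
$$

In the window of Theorem 2, and within a bounded time of it, $e^{-\alpha z}\le\epsilon$. There we conclude that

$$
\mu\le C(|G|+\epsilon),\qquad \eta\le C(G^2+\epsilon^2).\tag{27}
$$

Now project (24) onto ${\rm He}_4$. Using (25)–(27) and $\langle{\rm He}_4^3\rangle=1728$, we find

$$
G_t=c^2\Delta-144\,G^2+o(G^2+\epsilon^2).
$$

With $\lambda=8G/c$, this is (9).

Interior estimates turn (27) into $f=G\,{\rm He}_4+O(G^2+\epsilon^2)$, locally with derivatives. Since $V_k''''(0)=-w''''(0)/(c\,w''(0)^4)$, the stated relation between $\lambda$ and $V_k''''(0)$ follows.

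### 5. The stability inequality

Fix $t$ in the window and put $s=\ell/2$. For $0\le\tau\le s$, let $X_\tau$ be Gaussian with mean $e^\tau$ and variance $1-e^{-2(s-\tau)}$. Define

$$
\Psi(\tau)=e^{-4\tau}\,\mathbb E\,Y(t+\tau,X_\tau)=e^{-4\tau}\big(e^{(s-\tau)\mathcal L}Y(t+\tau)\big)(e^s).
$$

Because $N\ge0$, Eq. (24) gives

$$
\Psi'\ge-e^{-4\tau}\,\mathbb E[ZQ]\ge-C\epsilon^2 .\tag{28}
$$

The bound on $Z$ gives $\Psi(s)\le C\epsilon^2$. So $\Psi\le C\epsilon^2\ell$ throughout, which means

$$
\mathbb E\,Z\le1+C\ell e^{-4(s-\tau)}.
$$

We use this to sharpen (28). The function $F=j^2/2-w$ satisfies $F''\le1$ and $F\ge-C$, and therefore $F'^2\le2(F+C)$. It follows that $Z|w'-j|\le Ce^{C\epsilon j^2}$, and hence

$$
ZQ=c^2\Delta\,Zj^4+O\big(\epsilon^2(1+|j|^3)+\epsilon^3j^6\big)e^{C\epsilon j^2}.
$$

Over the time interval considered, $\Delta$ changes only by $O(\epsilon^3\ell)$. For $\ln\ell\le\tau\le s-\ln\ell$ we thus have

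$$
e^{-4\tau}\,\mathbb E[ZQ]\le c^2\Delta_++o(\epsilon^2).
$$

On the two remaining pieces we use (28). Integration gives

$$
\Psi(0)\le\tfrac12\big(c^2\Delta_++o(\epsilon^2)\big)\ell .
$$

The law of $X_0$ has a density of bounded $L^2$ norm relative to the standard Gaussian, and $\mathbb E\,{\rm He}_4(X_0)=1+O(\epsilon)$. By (27),

$$
\Psi(0)=-G+O(G^2+\epsilon^2).
$$

Since $G=o(1)$, this proves (10).

Finally, let $\Delta\ge\epsilon^2/C_0$ and start at $t=(1+\delta)\ell$. As long as $\lambda\le0$, Eq. (10) gives $\lambda^2=o(\epsilon^2)$, so $\lambda_t=8c\Delta(1+o(1))$. Hence $\lambda$ is positive after a further time of at most $(1/2+o(1))\ell$, and it cannot return to zero. In particular $\lambda(\Lambda')>0$. From there on,

$$
\lambda_t\ge(1-o(1))\,8c\Delta-(1+o(1))\,18c\lambda^2 .
$$

For a suitable $\gamma=o(1)$, the function $(1-\gamma)\lambda_{\rm conv}$ is a subsolution of this inequality. This proves (11). ∎

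## References

[1] D. Buttazzo et al., arXiv:1307.3536.

[2] M. Gonderinger, Y. Li, H. Patel and M. J. Ramsey-Musolf, arXiv:0910.3167.

[3] H. Gies, C. Gneiting and R. Sondenheimer, arXiv:1308.5075.

[4] A. Eichhorn and M. M. Scherer, *The Planck scale, the Higgs mass and scalar dark matter*, arXiv:1404.5962.

[5] A. Eichhorn, H. Gies, J. Jaeckel, T. Plehn, M. M. Scherer and R. Sondenheimer, arXiv:1501.02812.

[6] H. Gies, R. Sondenheimer and M. Warschinke, arXiv:1707.04394.

[7] J. Borchardt, H. Gies and R. Sondenheimer, arXiv:1603.05861.

[8] R. Sondenheimer, *Nonpolynomial Higgs interactions and vacuum stability*, arXiv:1711.00065.

[9] I. H. Bridle and T. R. Morris, arXiv:1605.06075.

[10] P. Gerhold and K. Jansen, arXiv:0912.0407.

[11] T. R. Morris, arXiv:hep-th/0503161.

[12] C. Sturm, J. Math. Pures Appl. 1 (1836) 373; H. Matano, J. Fac. Sci. Univ. Tokyo IA 29 (1982) 401; S. Angenent, J. Reine Angew. Math. 390 (1988) 79.

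[13] D. G. Barci and N. O. Silvano, arXiv:2611.26753.

[14] A. Kolmogorov, I. Petrovsky and N. Piskunov, Bull. Univ. Moscow A 1 (1937) 1; S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966).

[15] G. Felder, Commun. Math. Phys. 111 (1987) 101; G. Zumbach, Nucl. Phys. B 413 (1994) 754.

[16] S. Filippas and R. V. Kohn, Commun. Pure Appl. Math. 45 (1992) 821; M. A. Herrero and J. J. L. Velázquez, Ann. Inst. H. Poincaré C 10 (1993) 131.

[17] M. Blume, Phys. Rev. 141 (1966) 517; H. W. Capel, Physica 32 (1966) 966.

[18] O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, *Linear and Quasilinear Equations of Parabolic Type* (AMS, 1968); A. Friedman, J. Math. Mech. 7 (1958) 43.

[19] E. Nelson, J. Funct. Anal. 12 (1973) 211.
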